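\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bits}{\{-1,1\}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathop{\mathbf{E}}}
\newcommand{\ent}{\mathbf{H}}
\newcommand{\mi}{\mathbf{I}}
\newcommand{\Inf}{\mathbf{Inf}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\bigs}{\mathcal{S}}
\newcommand{\bigt}{\mathcal{T}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Two-Party Protocols, Threshold Circuits, and\\ the Fourier Entropy-Influence Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \emph{Fourier Entropy-Influence (FEI) conjecture} of Friedgut and Kalai asserts that the spectral entropy $\ent[\widehat{f}^2]$ of a Boolean function $f$ is at most a constant times its total influence $\Inf[f]$. Dividing the variables between two players turns $f$ into a matrix. We prove the conjecture whenever these matrices are easy to approximate.
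\begin{itemize}
\item If the matrices along some binary decomposition of the variables have VC dimension at most $d$, then $\ent[\widehat{f}^2] \leq O(d)\cdot\Inf[f]$. The same method covers threshold circuits of bounded treewidth with arbitrary weights and fan-in, and it works under every product measure.
\item If the matrix of every bipartition can be approximated to error $2^{-k}$ in rank $2^{q+vk}$ under all product distributions, then $\ent[\widehat{f}^2] \leq O\big(\sum_S \widehat{f}(S)^2\,|S|\,(v+\log\min\{|S|,q\})\big)$. The trivial choice $q=n$, $v=1$ gives the best known general bound, due to Kelman, Kindler, Lifshitz, Minzer and Safra. For ReLU networks with $k$ neurons we get the conjecture with constant $O(\log k)$.
\item The conjecture holds with constant $O(\log r)$ for polynomial threshold functions that are multilinear in $r$ blocks of variables.
\end{itemize}
The main idea is to pay for the entropy lost at each division with the slack in the edge-isoperimetric inequality. The conjecture for general functions remains open.
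\end{abstract}

\section{Introduction}

The squared Fourier coefficients of $f:\bits^n\to\bits$ form a probability distribution $\widehat{f}^2$ on the subsets of $[n]$. The mean size of a set drawn from it is the total influence $\Inf[f]$, and its Shannon entropy is
\[
\ent[\widehat{f}^2]=\sum_{S\subseteq[n]}\widehat{f}(S)^2\log\frac{1}{\widehat{f}(S)^2}.
\]
Friedgut and Kalai~\cite{FK96} conjectured that $\ent[\widehat{f}^2]\le C\cdot\Inf[f]$ for an absolute constant $C$. It would follow that all but $\varepsilon$ of the Fourier weight lies on $2^{O(\Inf[f]/\varepsilon)}$ sets, which for DNFs is a form of Mansour's conjecture~\cite{Man95}.

The closest general result is the following bound of Kelman, Kindler, Lifshitz, Minzer and Safra~\cite{KKLMS20}:
\begin{equation}\label{eq:kklms}
\ent[\widehat{f}^2]\le O\Big(\sum_S \widehat{f}(S)^2\,|S|\log(|S|+1)\Big).
\end{equation}
The logarithm has been removed for symmetric functions and read-once decision trees~\cite{OWZ11}, read-once formulas~\cite{OT13,CKLS16}, and read-$k$ decision trees~\cite{WWW14,Sha18}. Recently Shmalo~\cite{Shm26} removed it for halfspaces, and more generally for regular functions. He also obtained the constant $O(\log m)$ for Boolean combinations of $m$ of these, and treated their read-$k$ unions and read-once formulas over unweighted threshold gates. Each of these proofs is built around a particular way of representing $f$.

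In this paper we give a criterion that does not refer to a representation. Wan, Wright and Wu~\cite{WWW14} recast the conjecture as a question about protocols for transmitting a sample from $\widehat f^2$. We use protocols of another kind, in which two players share out the variables and try to evaluate $f$. A \emph{cut} is a partition $(L,R)$ of the variables into two nonempty sets. The \emph{matrix} of the cut has entries $f(x,y)$, for $x\in\bits^L$ and $y\in\bits^R$. Its \emph{VC dimension} is that of its rows or of its columns, viewed as a set system, whichever is smaller. A \emph{decomposition tree} is a rooted tree, with at most two children per node, in which each variable is assigned its own leaf. Its cuts separate the variables below a node from the others.

Our first result is that bounded VC dimension along one such tree is enough. Here and below, $O(\cdot)$ hides an absolute constant and all parameters are positive integers.

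\begin{theorem}\label{thm:vc}
Suppose $f:\bits^n\to\bits$ has a decomposition tree all of whose cuts have matrices of VC dimension at most $d$. Then $\ent[\widehat{f}^2]\le O(d)\cdot\Inf[f]$.
\end{theorem}

The hypothesis puts no bound on rank. The matrices of a halfspace have VC dimension at most one, and their rank can be exponential in $n$. The theorem and its proof reach several classes for which, to our knowledge, the conjecture was open.

\begin{theorem}\label{thm:classes}
The inequality $\ent[\widehat{f}^2]\le C\cdot\Inf[f]$ holds in each of the following cases, for all $n$ and all real weights.
\begin{enumerate}
\item $f$ is computed by a circuit of linear threshold gates and parity gates, of any size, depth and fan-in, whose graph has treewidth at most $t$. Here $C=O(t)$.
\item $f(x)=\sgn\big(u^{\top}M_1(x_1)\cdots M_n(x_n)\,w\big)$ for real $r\times r$ matrices $M_i(\pm1)$. Here $C=O(r)$.
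\item $f$ is the sign of a degree-$D$ polynomial in $k$ linear forms. Here $C=O(k\log 2D)$.
\item $f$ is the sign of a feedforward network with $k$ neurons and logistic, $\tanh$ or softplus activation. Here $C$ depends only on $k$.
\end{enumerate}
\end{theorem}

The case $t=1$ of the first item contains all read-once formulas over \emph{weighted} threshold gates.

Our second result is an inequality for all Boolean functions that strengthens~\eqref{eq:kklms}. We state it as Theorem~\ref{thm:allcuts} below. A \emph{linear decision tree} is a decision tree whose queries are halfspaces, and for these the inequality gives the following.

\begin{theorem}\label{thm:ldt}
Suppose $f$ is computed by a linear decision tree of depth $k$, or is the sign of a feedforward ReLU network with $k$ neurons. Then $\ent[\widehat{f}^2]\le O(\log 2k)\cdot\Inf[f]$.
\end{theorem}

Such a function is a combination of $2^{O(k)}$ halfspaces, so the constant that follows from~\cite{Shm26} is $O(k)$. Our numerical constants are much larger than those of~\cite{Shm26}, and we make no attempt to optimize them.

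Our last result concerns polynomial threshold functions whose matrices may have large VC dimension, such as $\sgn(x^{\top}Jy)$ for an arbitrary real matrix $J$.

\begin{theorem}\label{thm:ptf}
Let $f=\sgn(P)$ for a real polynomial $P$. Suppose the variables can be partitioned into $r$ blocks so that every monomial of $P$ has degree at most one in each block. Then $\ent[\widehat{f}^2]\le O(\log 2r)\cdot\Inf[f]$.
\end{theorem}

We do not settle the full conjecture, nor the cases of general DNFs and general polynomial threshold functions. The next two subsections give the theorems behind these results and outline their proof.

\subsection{The FEI Conjecture Across a Cut}

The property of a matrix that we need is that its approximate rank grows polynomially with the accuracy.

\begin{definition}\label{def:simple}
A $\pm1$ matrix $F$ is \emph{$(q,v)$-simple} if for every product distribution $\nu$ on its (row, column) pairs and every integer $k\ge0$ there is a real matrix $M$ with
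\[
\operatorname{rank}(M)\le 2^{q+vk}\qquad\text{and}\qquad \E_\nu\big[(F-M)^2\big]\le 2^{-k}.
\]
\end{definition}

For instance, $F$ is $(q,v)$-simple if for each $\nu$ and $k$ two players can compute it with error probability $2^{-k-2}$ using $q+vk$ bits. Transposes and submatrices of a simple matrix are simple with the same parameters.

\begin{theorem}\label{thm:allcuts}
Suppose the matrix of $f$ across every cut is $(q,v)$-simple. Then
\[
\ent[\widehat{f}^2]\le O\Big(\sum_{S\ne\emptyset}\widehat{f}(S)^2\,|S|\,\big(v+\log\min\{|S|,q\}\big)\Big)\le O(v+\log q)\cdot\Inf[f].
\]
\end{theorem}

Every function satisfies the hypothesis with $q=n$ and $v=1$, and this choice gives~\eqref{eq:kklms}. For the same reason, removing the term $\log q$ would prove the whole conjecture.

If we accept a linear dependence on $q$, we need only the cuts of one tree, and we can allow any product measure. Let $\mu$ be the measure with $\Pr[x_i=1]=p_i\in(0,1)$, and let $h$ be the binary entropy function. Put
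\[
\Lambda_i[f]=h(p_i)\cdot\Pr_{x\sim\mu}[f(x)\ne f(x^{\oplus i})],\qquad \Lambda[f]=\sum_i\Lambda_i[f].
\]
Under the uniform measure, $\Lambda[f]=\Inf[f]$.

\begin{theorem}\label{thm:tree}
Suppose $f$ has a decomposition tree all of whose cuts have $(q,v)$-simple matrices. Then for every product measure $\mu$, the entropy of the $\mu$-biased spectral distribution of $f$ is at most $O(q+v)\cdot\Lambda[f]$.
\end{theorem}

When all $p_i$ equal $p\le1/2$ we have $h(p)=O(p\log(1/p))$. The conclusion is then the biased form of the conjecture proposed by Keller, Mossel and Schlank~\cite{KMS12}. In particular that form holds for all the classes in Theorems~\ref{thm:vc} and~\ref{thm:classes}.

\subsection{The Splitting Argument}

Fix a cut, and compare $f$ with the random subfunctions $f(\cdot,y)$ and $f(x,\cdot)$. The influence of $f$ is exactly the sum of their expected influences. The entropy of $f$ exceeds the sum of their expected entropies by some amount, which we call the \emph{loss} of the cut. We keep cutting until only single variables remain, and we must bound the total loss. Hypercontractivity bounds the loss of each round of cuts by $O(\Inf[f])$. This step comes from~\cite{KKLMS20}, and the number of rounds is the source of the logarithm in~\eqref{eq:kklms}.

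For a simple matrix one might hope to do much better by passing to a low-rank approximation. The difficulty is that the subfunctions can be very biased. If $f$ takes its rarer value with probability $\beta$, then the loss must be measured in units of $\beta$, and at that accuracy the rank need not be small. The identity matrix is an example: it has VC dimension one, but it has no low-rank approximation in relative error.

In this example, conditioning on the rare value makes $x$ and $y$ highly correlated. We show that this is the only obstacle. If $\gamma$ is the mutual information of $x$ and $y$ given the rare value, then the loss is $O((q+v)\beta(1+\gamma))$.

It remains to pay for these terms. The entropy $\kappa[f]$ of the output bit is at most $\Inf[f]$, which is a form of the edge-isoperimetric inequality. Each cut raises the total of $\kappa$ over the subfunctions by at least $\beta\gamma$, and when only single variables remain the total equals $\Inf[f]$. So the terms $\beta\gamma$ sum to at most $\Inf[f]$, however many rounds there are. We also choose each cut after seeing the current subfunction, so that the variance or the influence of one variable pays for the remaining term $\beta$.

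Several ingredients have antecedents. The connection between VC dimension and communication under product distributions is due to Kremer, Nisan and Ron~\cite{KNR99}. Jain and Zhang~\cite{JZ09} extended it to correlated inputs at the price of a factor $1+\mi[x;y]$, and Lemma~\ref{lem:approx} is an analogue of their result for rank. Paraashar and Saurabh~\cite{PS26} bound the entropy of singular values by combining approximations at all accuracies, as we do in Lemma~\ref{lem:rank}. Inductions on restrictions appear in~\cite{OWZ11,Han25,GMP26}, and the variance serves as a credit in the composition theorem of~\cite{OT13}.

\subsection{Organization}

Section~\ref{sec:cut} bounds the loss of a single cut, and Section~\ref{sec:induction} chooses the cuts and sums the losses. Section~\ref{sec:classes} verifies the hypotheses for the classes above. Two elementary proofs are in the appendices.

\paragraph{Proofs of the main theorems.} Theorems~\ref{thm:tree} and~\ref{thm:allcuts} are proved in Sections~\ref{sec:tree} and~\ref{sec:allcuts}. Theorems~\ref{thm:vc} and~\ref{thm:classes} follow from Theorem~\ref{thm:tree}, and Theorem~\ref{thm:ldt} follows from Theorem~\ref{thm:allcuts}. Theorem~\ref{thm:ptf} uses Lemma~\ref{lem:glue} in addition.

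\section{Entropy across a single cut}\label{sec:cut}

\subsection{Definitions and Notation}

\paragraph{Fourier analysis.} Logarithms are to base two, and $\sgn(0)=1$. We work under a product measure $\mu$, which is arbitrary unless we say that it is uniform. We write $\widehat g(S)=\E[g\chi_S]$, where $\chi_S=\prod_{i\in S}(x_i-\E x_i)/\sqrt{\Var[x_i]}$; see~\cite{OD14} for background. For a real function $g$ with $\E[g^2]=1$, we abbreviate the entropy of $\widehat g^2$ to $\ent[g]$. Since $h(p)\ge 2p(1-p)$, a Boolean function $f$ satisfies
\begin{equation}\label{eq:lambda}
\sum_{S\ni i}\widehat f(S)^2=4p_i(1-p_i)\Pr[f(x)\ne f(x^{\oplus i})]\le 2\Lambda_i[f].
\end{equation}

\paragraph{Cuts.} A \emph{subfunction} of $f$ is obtained by fixing some variables, possibly none. Given a cut $(L,R)$, write $\mu=\mu_L\times\mu_R$. For any real $g$ and any $T\subseteq L$, Parseval's identity gives
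\begin{equation}\label{eq:restrict}
\E_{y\sim\mu_R}\big[\widehat{g(\cdot,y)}(T)^2\big]=\sum_{S:\,S\cap L=T}\widehat g(S)^2 .
\end{equation}
If $\Phi$ assigns a number to each Boolean function, its \emph{increment} across the cut is
\[
\Delta\Phi=\E_{y\sim\mu_R}\Phi[f(\cdot,y)]+\E_{x\sim\mu_L}\Phi[f(x,\cdot)]-\Phi[f].
\]
The loss of the cut is $-\Delta\ent$. Also $\E_y\Lambda[f(\cdot,y)]=\sum_{i\in L}\Lambda_i[f]$, and similarly for $R$, so $\Delta\Lambda=0$.

\paragraph{The rare value.} For a set $D$ of positive measure, let $\phi_D=\mathbf 1_D/\sqrt{\mu(D)}$. Let $f$ be nonconstant, and let $B$ be the set on which it takes its less likely value, with ties broken arbitrarily. Put $\beta=\mu(B)\le1/2$ and $\phi=\phi_B$, and let $\bigs\sim\widehat\phi^2$. Then
\begin{equation}\label{eq:scale}
\widehat f(S)^2=4\beta\Pr[\bigs=S]\quad\text{for }S\ne\emptyset,\qquad\Pr[\bigs\ne\emptyset]=1-\beta\ge\tfrac12 .
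\end{equation}
Let $\pi$ be $\mu$ conditioned on $B$, with marginals $\pi_L$ and $\pi_R$. The \emph{correlation} $\gamma$ of the cut is the mutual information between $x$ and $y$ under $\pi$.

Next let $g_T(y)=\widehat{\phi(\cdot,y)}(T)$ for $T\subseteq L$, and $a(T,y)=\sqrt{\mu_R(y)}\,g_T(y)$. The numbers $a(T,y)^2$ sum to one, so they are the law of a random pair $(\bigt,y)$. Its second marginal is $\pi_R$. By~\eqref{eq:restrict}, its first marginal $P$ is the law of $\bigs\cap L$. Define
\[
\lambda=\log\frac{a(\bigt,y)^2}{P(\bigt)\,\pi_R(y)},\qquad \ell_L=\mi[\bigt;y]=\E[\lambda]\le\int_0^\infty\Pr[\lambda>u]\,du .
\]
We call $\ell_L$ the \emph{leakage} of the side $L$. Exchanging the sides defines $\ell_R$, and every bound we prove for $\ell_L$ holds for $\ell_R$ as well.

\subsection{Splitting the entropy}

The following calculation is carried out in Appendix~\ref{app:indicator}.

\begin{proposition}\label{prop:indicator}
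Let $g$ be Boolean, let $D$ be one of the sets $g^{-1}(\pm1)$, and let $\delta=\mu(D)$. Then
\[
\Big|\,\ent[g]-4\delta\big(\ent[\phi_D]+\log(1/\delta)\big)\Big|\le 11\delta,
\]
where the subtracted term is read as $0$ if $\delta=0$.
\end{proposition}

\begin{lemma}\label{lem:split}
For every cut, $-\Delta\ent\le4\beta(\ell_L+\ell_R)+33\beta$.
\end{lemma}

\begin{proof}
Let $B_y=\{x:(x,y)\in B\}$ and $\beta_y=\mu_L(B_y)$, and define $B_x$ and $\beta_x$ symmetrically. Then $\pi_R(y)=\mu_R(y)\beta_y/\beta$. Conditioned on $y$, the set $\bigt$ has the spectral distribution of $\phi_{B_y}$. So the entropy of $\bigs\cap L$ is $\E_\pi\ent[\phi_{B_y}]+\ell_L$, and by subadditivity of entropy,
\[
\ent[\phi]\le\E_\pi\ent[\phi_{B_y}]+\E_\pi\ent[\phi_{B_x}]+\ell_L+\ell_R .
\]
Apply Proposition~\ref{prop:indicator} to $f$, $f(\cdot,y)$ and $f(x,\cdot)$, with the sets $B$, $B_y$ and $B_x$. Each of the three error terms is at most $11\beta$ in expectation. Therefore
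\[
-\Delta\ent\le4\beta(\ell_L+\ell_R)-4\beta\,\E_\pi\Big[\log\frac{\beta}{\beta_x\beta_y}\Big]+33\beta .
\]
The expectation equals $\gamma$, which is nonnegative.
\end{proof}

\subsection{Bounding the leakage by degree}

We use Bonami's inequality~\cite{Bon70,OD14}: under the uniform measure, $\|g\|_4^2\le3^k\|g\|_2^2$ whenever $g$ has degree at most $k$.

\begin{lemma}\label{lem:degree}
If $\mu$ is uniform, then for all $u\ge0$,
\[
\Pr[\lambda>u]\le3\cdot2^{-u/8}+2\Pr[\,|\bigs|>u/16\,].
\]
\end{lemma}

\begin{proof}
Let $\rho(y)=\pi_R(y)/\mu_R(y)$, so that $2^\lambda=g_{\bigt}(y)^2/(P(\bigt)\rho(y))$. Under $\pi_R$, the event $\rho(y)\le2^{-u/2}$ has probability at most $2^{-u/2}$. Outside this event, $\lambda>u$ implies that $y$ lies in $D_{\bigt}$, where
\[
D_T=\{y:\ g_T(y)^2>2^{u/2}P(T)\}.
\]
Since $\|g_T\|_2^2=P(T)$, Markov's inequality gives $\mu_R(D_T)\le2^{-u/2}$. Write $g_T=g_T'+g_T''$, where $g_T'$ is the part of degree at most $u/16$. By Cauchy--Schwarz and Bonami's inequality,
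\[
\E_{\mu_R}[\mathbf 1_{D_T}\,g_T^2]\le2\cdot2^{-u/4}\,3^{u/16}P(T)+2\|g_T''\|_2^2\le2\cdot2^{-u/8}P(T)+2\|g_T''\|_2^2 .
\]
Summed over $T$, the left side is $\Pr[y\in D_{\bigt}]$. Finally, $\sum_T\|g_T''\|_2^2=\Pr[\,|\bigs\cap R|>u/16\,]$.
\end{proof}

\subsection{Bounding the leakage by rank}

A \emph{comparison protocol}~\cite{Kra98} is a binary decision tree whose queries have the form ``is $s(x)\ge s'(y)$?'', where $s$ and $s'$ are arbitrary real functions. One query can in particular reveal a bit known to either player. Under a product distribution such a protocol can be simulated by comparing with medians. This folklore argument is given in Appendix~\ref{app:compare}.

\begin{lemma}\label{lem:compare}
Fix a comparison protocol of depth $D$, a product distribution $\nu$, and an integer $N\ge0$. There are at most $9^N$ disjoint rectangles, on each of which the output is constant, whose union has $\nu$-measure at least $1-2^D(3/4)^N$. If $D=1$, the measure is at least $1-2^{-N}$.
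\end{lemma}

For $x$ and $y$ in the supports of $\pi_L$ and $\pi_R$, define
\[
\iota(x,y)=\log\frac{\mu_L(x)\mu_R(y)}{\beta\,\pi_L(x)\pi_R(y)} .
\]
On $B$ this is $\log\frac{\pi(x,y)}{\pi_L(x)\pi_R(y)}$. Hence $\E_\pi[\iota]=\gamma$ and $\E_\pi[2^{-\iota}]\le1$. The negative part of $\iota$ is at most $2^{-\iota}$, so the positive part has mean at most $\gamma+1$, and
\begin{equation}\label{eq:iota}
\sum_{k\ge0}\pi(\iota>k)\le\gamma+2 .
\end{equation}

Let $A$ be the matrix with entries $A(x,y)=\sqrt{\pi(x,y)}$. It has Frobenius norm one, whatever the value of $\beta$. The next lemma approximates it with a rank that does not depend on $\beta$.

\begin{lemma}\label{lem:approx}
Suppose the matrix of the cut is $(q,v)$-simple. For each integer $k\ge0$ there is a matrix $A'$ of rank at most $2^{q+1+9vk}$ with
\[
\|A-A'\|_F^2\le\pi(\iota>k)+2\cdot2^{-k}.
\]
\end{lemma}

\begin{proof}
Discard the zero rows and columns of $A$, and let $\nu=\pi_L\times\pi_R$. Since $\mathbf 1_B=(1\pm f)/2$, Definition~\ref{def:simple} gives a matrix $M$ of rank at most $2^{q+2vk}+1$ with $\E_\nu[(\mathbf 1_B-M)^2]\le2^{-2k}$.

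The function $\iota$ is a function of $x$ plus a function of $y$, so a single comparison decides whether $\iota\le k$. By Lemma~\ref{lem:compare} with $N=2k$, there is a disjoint union $U$ of at most $9^{2k}$ rectangles such that
\[
U\subseteq\{\iota\le k\}\qquad\text{and}\qquad\nu(\{\iota\le k\}\setminus U)\le2^{-2k}.
\]
Set $A'(x,y)=\mathbf 1_U(x,y)\,M(x,y)\sqrt{\mu(x,y)/\beta}$. The last factor only rescales rows and columns, so
\[
\operatorname{rank}(A')\le9^{2k}(2^{q+2vk}+1)\le2^{q+1+9vk}.
\]

We have $A=\mathbf 1_B\sqrt{\mu/\beta}$, and $\mu/\beta\le2^k\nu$ wherever $\iota\le k$. So the entries in $U$ contribute at most $2^k\E_\nu[(\mathbf 1_B-M)^2]\le2^{-k}$ to the squared error. The other entries contribute
\[
1-\pi(U)\le\pi(\iota>k)+2^k\nu(\{\iota\le k\}\setminus U)\le\pi(\iota>k)+2^{-k}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:rank}
If the matrix of the cut is $(q,v)$-simple, then
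\[
\int_{q+1}^\infty\Pr[\lambda>u]\,du\le220v+22v\gamma .
\]
\end{lemma}

\begin{proof}
We have $a(T,y)=\sum_x\sqrt{\mu_L(x)}\,\chi_T(x)A(x,y)$, so $a$ is obtained from $A$ by an orthogonal transformation and has the same singular values. Let $a(T,y)=\sum_j\sigma_jb_j(T)c_j(y)$ be a singular value decomposition. Then
\[
P(T)=\sum_j\sigma_j^2b_j(T)^2,\qquad\pi_R(y)=\sum_j\sigma_j^2c_j(y)^2 .
\]

Fix an integer $k\ge0$, and put $r=2^{q+1+9vk}$ and $\tau=2^{-k}/r$. Write $a=a'+a''$, where $a'$ collects the terms with $\sigma_j^2\ge\tau$. By Cauchy--Schwarz,
\[
a'(T,y)^2\le\Big(\sum_j\sigma_j^2b_j(T)^2\Big)\Big(\sum_{j:\,\sigma_j^2\ge\tau}c_j(y)^2\Big)\le\frac{P(T)\,\pi_R(y)}{\tau}.
\]
Among the $r$ largest singular values, those in $a''$ have squares summing to at most $r\tau$. By the Eckart--Young theorem, the squares of all the singular values after the first $r$ sum to at most the error in Lemma~\ref{lem:approx}. Thus
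\[
\|a''\|_F^2\le\pi(\iota>k)+3\cdot2^{-k}.
\]

Now let $u\ge q+1+11vk$, so that $2^{-u}/\tau\le2^{-k}$. On the event $\lambda>u$ we have $P(T)\pi_R(y)\le2^{-u}a(T,y)^2$. The sum of $(a')^2$ over this event is therefore at most $2^{-k}$. Using $a^2\le2(a')^2+2(a'')^2$,
\[
\Pr[\lambda>u]\le2\cdot2^{-k}+2\|a''\|_F^2\le8\cdot2^{-k}+2\pi(\iota>k).
\]
Cut the range of integration into intervals of length $11v$ and apply~\eqref{eq:iota}. The integral is at most $11v\,(16+2(\gamma+2))$.
\end{proof}

We collect the resulting bounds on the loss.

\begin{corollary}\label{cor:loss}
Let $f$ be nonconstant, and fix a cut.
\begin{enumerate}
\item[(a)] If $|L|=1$, then $-\Delta\ent\le41\beta$.
\item[(b)] If the matrix is $(q,v)$-simple, then $-\Delta\ent\le2000(q+v)\beta(1+\gamma)$.
\item[(c)] If the matrix is $(q,v)$-simple and $\mu$ is uniform, then $-\Delta\ent\le\beta(256m+2100v+176v\gamma)$, where $m=\E[\min\{|\bigs|,q\}]$.
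\item[(d)] If $\mu$ is uniform, then $-\Delta\ent\le221\cdot\Inf[f]$.
\end{enumerate}
\end{corollary}

\begin{proof}
In each case we bound the two leakages and apply Lemma~\ref{lem:split}.

In (a), each leakage is the mutual information of a pair in which one member takes two values, so it is at most $1$.

In (b), Lemma~\ref{lem:rank} bounds each leakage by $q+1+220v+22v\gamma$.

In (c), Lemma~\ref{lem:degree} gives $\int_0^{q+1}\Pr[\lambda>u]\,du\le35+32m$. So each leakage is at most $35+32m+220v+22v\gamma$.

In (d), integrating Lemma~\ref{lem:degree} over all $u$ bounds each leakage by $35+32\E[|\bigs|]$. By~\eqref{eq:scale} the loss is at most $313\beta+64\cdot\Inf[f]$, and $2\beta\le\Var[f]\le\Inf[f]$.
\end{proof}

\section{Entropy-Influence for simple functions}\label{sec:induction}

\subsection{Paying for a cut}

We pay for the loss with the increments of the following functionals:
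\[
\kappa[f]=h(\Pr[f=1]),\qquad W_r[f]=\sum_S\min\{|S|,r\}\,\widehat f(S)^2,\qquad G[f]=\kappa[f]+\Var[f].
\]
Note that $W_1=\Var$. By~\eqref{eq:restrict} and~\eqref{eq:scale},
\begin{equation}\label{eq:W}
\Delta W_r=4\beta\,\E\big[\min\{|\bigs\cap L|,r\}+\min\{|\bigs\cap R|,r\}-\min\{|\bigs|,r\}\big],
\end{equation}
and the quantity inside the expectation is never negative.

For a set $J$ of variables, let $w(J)=\Pr[\bigs\cap J\ne\emptyset]$. Call a variable $i$ \emph{heavy} if $w(\{i\})\ge1/6$. Call a cut \emph{balanced} if $w(L)\ge1/6$ and $w(R)\ge1/6$.

\begin{lemma}\label{lem:gain}
Every cut has $\Delta G\ge\beta\gamma$. A balanced cut has $\Delta G\ge\beta(1+\gamma)/181$.
\end{lemma}

\begin{proof}
Draw $(x,y)\sim\mu$ and let $z=f(x,y)$. Since $x$ and $y$ are independent and determine $z$, the chain rule gives
\[
\Delta\kappa=\ent[z\mid y]+\ent[z\mid x]-\ent[z]=\mi[x;y\mid z]\ge\beta\gamma .
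\]
Let $\theta$ be the probability that $\bigs$ meets both $L$ and $R$. By~\eqref{eq:W}, $\Delta\Var=4\beta\theta$. Hence $\Delta G\ge\beta(\gamma+\theta)$, which proves the first claim. For the second, it is enough to show that $\gamma+\theta\ge1/180$, since then $181(\gamma+\theta)\ge1+\gamma$.

Consider the unit vector $\psi(x,y)=\sqrt{\pi_L(x)/\mu_L(x)}\cdot\sqrt{\pi_R(y)/\mu_R(y)}$. Squared Hellinger distance is at most relative entropy, so
\[
\|\phi-\psi\|_2^2=\sum_{x,y}\Big(\sqrt{\pi(x,y)}-\sqrt{\pi_L(x)\pi_R(y)}\Big)^2\le\gamma .
\]
Let $\Pi_L$ be the orthogonal projection onto the characters that meet $L$, and define $\Pi_R$ likewise. Because $\psi$ is a product, $\|\Pi_L\Pi_R\psi\|_2=\|\Pi_L\psi\|_2\,\|\Pi_R\psi\|_2$. We may assume $\gamma\le1/6$. For a balanced cut we then have
\[
\sqrt\theta=\|\Pi_L\Pi_R\phi\|_2\ge\big(1/\sqrt6-\sqrt\gamma\big)^2-\sqrt\gamma\ge1/6-2\sqrt\gamma .
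\]
By Cauchy--Schwarz, $5(\theta+\gamma)\ge(\sqrt\theta+2\sqrt\gamma)^2\ge1/36$.
\end{proof}

\begin{lemma}\label{lem:balanced}
Fix a decomposition tree for a nonconstant function. Either some variable is heavy, or some cut of the tree is balanced.
\end{lemma}

\begin{proof}
The function $w$ is subadditive, and $w([n])\ge1/2$ by~\eqref{eq:scale}. Take a lowest node whose set $L$ of variables has $w(L)\ge1/6$. If it is a leaf, its variable is heavy. Otherwise each of its children has weight below $1/6$. Then $w(L)<1/3$, and so $w([n]\setminus L)>1/6$.
\end{proof}

\subsection{The induction}

\begin{lemma}\label{lem:induct}
Let $\Phi$ be a functional that vanishes on constant functions and has $\Delta\Phi\ge0$ across every cut. Let $K\ge0$ be such that $\ent[g]+\Phi[g]\le K\Lambda[g]$ for all functions $g$ of one variable. Suppose that every nonconstant subfunction of $f$ on two or more variables has either a heavy variable or a cut with $-\Delta\ent\le\Delta\Phi$. Then
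\[
\ent[f]+\Phi[f]\le(K+123)\,\Lambda[f].
\]
\end{lemma}

\begin{proof}
We prove the bound for all subfunctions $g$ of $f$, by induction on the number of variables. It holds if $g$ is constant or has one variable. Otherwise, for any cut of $g$,
\[
(\ent+\Phi)[g]=\E_y(\ent+\Phi)[g(\cdot,y)]+\E_x(\ent+\Phi)[g(x,\cdot)]-\Delta\ent-\Delta\Phi .
\]
If the cut has $-\Delta\ent\le\Delta\Phi$, the claim follows from the inductive hypothesis and $\Delta\Lambda=0$.

If instead $i$ is heavy, take $L=\{i\}$. By~\eqref{eq:lambda} and~\eqref{eq:scale}, $2\Lambda_i[g]\ge4\beta/6$. Corollary~\ref{cor:loss}(a) then gives $-\Delta\ent\le41\beta\le123\Lambda_i[g]$. Use the one-variable bound on the side $L$ and the inductive hypothesis on the side $R$:
\[
(\ent+\Phi)[g]\le K\Lambda_i[g]+(K+123)\big(\Lambda[g]-\Lambda_i[g]\big)+123\Lambda_i[g]=(K+123)\Lambda[g].\qedhere
\]
\end{proof}

\subsection{The cuts of one tree}\label{sec:tree}

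\begin{proof}[Proof of Theorem~\ref{thm:tree}]
Let $\alpha=181\cdot2000(q+v)$ and $\Phi=\alpha G$.

A nonconstant function of one $p$-biased variable has $\Lambda=\kappa=h(p)$ and $\Var=4p(1-p)\le2h(p)$. By concavity of $h$, its spectral entropy is $h(4p(1-p))\le4h(p(1-p))\le4h(p)$. So the one-variable hypothesis of Lemma~\ref{lem:induct} holds with $K=4+3\alpha$.

Let $g$ be a nonconstant subfunction of $f$. The tree of $f$ is also a decomposition tree for $g$. The matrices of its cuts for $g$ are submatrices of those for $f$, so they are $(q,v)$-simple. By Lemma~\ref{lem:balanced}, either $g$ has a heavy variable or one of these cuts is balanced. In the second case Corollary~\ref{cor:loss}(b) and Lemma~\ref{lem:gain} give
\[
-\Delta\ent\le2000(q+v)\beta(1+\gamma)\le\alpha\,\Delta G .
\]
Lemma~\ref{lem:induct} now yields $\ent[f]\le(3\alpha+127)\Lambda[f]$.
\end{proof}

\subsection{All cuts}\label{sec:allcuts}

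When every cut is available, we can choose one that divides a typical spectral set roughly in half. This lets the functionals $W_r$ pay for the term $m$ in Corollary~\ref{cor:loss}(c).

\begin{proof}[Proof of Theorem~\ref{thm:allcuts}]
Here $\mu$ is uniform. Let $j_0=\lfloor\log q\rfloor$ and $\alpha=181\cdot2700v$, and put
\[
W=\sum_{j=0}^{j_0}W_{2^j},\qquad\Phi=\alpha G+6000\,W .
\]
A nonconstant function of one variable has $\ent=0$ and $\kappa=W_r=\Lambda=1$. So we may take $K=2\alpha+6000(j_0+1)$ in Lemma~\ref{lem:induct}.

Let $g$ be a nonconstant subfunction on two or more variables, with no heavy variable. All its cuts have $(q,v)$-simple matrices. Let $m=\E[\min\{|\bigs|,q\}]$, where $\bigs$ now refers to $g$. We find a cut with $-\Delta\ent\le\Delta\Phi$.

\paragraph{Case 1: $m<2v$.} Lemma~\ref{lem:balanced}, applied to any decomposition tree, gives a balanced cut. By Corollary~\ref{cor:loss}(c) and Lemma~\ref{lem:gain},
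\[
-\Delta\ent\le2700v\,\beta(1+\gamma)\le\alpha\,\Delta G\le\Delta\Phi .
\]

\paragraph{Case 2: $m\ge2v$.} For a set $S$, let $d(S)=\min\{|S\cap L|,|S\cap R|,q\}$. If $d(S)\ge1$, choose $j\le j_0$ with $2^j\le d(S)<2^{j+1}$. For $r=2^j$, the quantity inside the expectation in~\eqref{eq:W} equals $2^j\ge d(S)/2$. Hence $\Delta W\ge2\beta\,\E[d(\bigs)]$.

Now assign each variable to $L$ or $R$ uniformly at random. A set $S$ contains $\min\{\lfloor|S|/2\rfloor,q\}$ disjoint pairs. Each pair is separated with probability $1/2$, and $d(S)$ is at least the number of separated pairs. So the mean of $d(S)$ is at least $(\min\{|S|,q\}-1)/4$. It follows that some assignment has
\[
\E[d(\bigs)]\ge(m-1)/4\ge m/8 .
\]
Both sides of this assignment are nonempty, since $m>0$. For this cut $\Delta W\ge\beta m/4$. Corollary~\ref{cor:loss}(c) and Lemma~\ref{lem:gain} give
\[
-\Delta\ent\le1306\,\beta m+176v\,\beta\gamma\le6000\,\Delta W+\alpha\,\Delta G=\Delta\Phi .
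\]

Lemma~\ref{lem:induct} therefore applies. Dropping the nonnegative term $\alpha G[f]$, we obtain
\[
\ent[f]\le(2\alpha+123)\,\Inf[f]+6000\sum_S\widehat f(S)^2\sum_{j=0}^{j_0}\big(|S|-\min\{|S|,2^j\}\big).
\]
For $S\ne\emptyset$, the inner sum has at most $1+\log\min\{|S|,q\}$ nonzero terms, each at most $|S|$.
\end{proof}

\subsection{A bounded number of arbitrary cuts}

The bound in Corollary~\ref{cor:loss}(d) requires nothing of the matrix. So we can afford a few rounds of arbitrary cuts before applying the theorems above.

\begin{lemma}\label{lem:glue}
Let $\mu$ be uniform, and partition the variables of $f$ into $r$ nonempty blocks. Suppose that every subfunction $g$ obtained by fixing all blocks but one satisfies $\ent[g]\le C\cdot\Inf[g]$. Then
\[
\ent[f]\le(C+221\lceil\log r\rceil)\cdot\Inf[f].
\]
\end{lemma}

\begin{proof}
Use induction on $r$. The claim is clear if $r=1$ or $f$ is constant. Otherwise take a cut with $\lceil r/2\rceil$ blocks on one side and $\lfloor r/2\rfloor$ on the other. By induction, the subfunctions on both sides satisfy the inequality with constant $C+221(\lceil\log r\rceil-1)$. Their expected influences sum to $\Inf[f]$, and the loss is at most $221\cdot\Inf[f]$.
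\end{proof}

\section{Circuits, networks and polynomials}\label{sec:classes}

We use two sources of simple matrices. The first rests on Haussler's packing theorem~\cite{Hau95}. It states that in a set system of VC dimension $d$, under any probability measure on the ground set, a family of sets whose pairwise symmetric differences have measure at least $\varepsilon$ has at most $e(d+1)(2e/\varepsilon)^d$ members.

\begin{lemma}\label{lem:sources}
A matrix of VC dimension at most $d$ is $(7d,d)$-simple. A matrix computed by a comparison protocol of depth $D$ is $(10D,10)$-simple.
\end{lemma}

\begin{proof}
Fix $\nu$ and $k$. For the first claim, say that the rows have VC dimension at most $d$. Take a maximal family of rows at pairwise distance at least $\varepsilon=2^{-k-2}$ under the column marginal of $\nu$, and replace each row by a nearest member of the family. The mean squared error is at most $4\varepsilon=2^{-k}$. The rank is at most $e(d+1)(8e)^d2^{dk}\le2^{7d+dk}$.

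For the second claim, apply Lemma~\ref{lem:compare} with $N=3(D+k)$. Let $M$ agree with the matrix on the rectangles and vanish elsewhere. Its rank is at most $9^N\le2^{10D+10k}$, and its error is at most $2^D(3/4)^N\le2^{-k}$.
\end{proof}

Theorem~\ref{thm:vc} is immediate from this lemma and Theorem~\ref{thm:tree}.

\begin{proof}[Proof of Theorem~\ref{thm:classes}]
(1) The graph of the circuit has one vertex for each variable and each gate, and an edge for each wire. Take a rooted tree decomposition with bags of size at most $t+1$. For each variable, attach a new leaf, whose bag is that variable alone, to a bag that contains it. Duplicate bags until every node has at most two children. This is a decomposition tree for $f$.

Fix a node with bag $Z$. Let $V_L$ consist of the vertices outside $Z$ that occur in a bag below the node, and let $V_R$ consist of the other vertices outside $Z$. No wire joins $V_L$ to $V_R$. The variables in $V_L$ belong to the first player, and those in $V_R$ belong to the second.

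The players evaluate the vertices of $Z$ in topological order. When a vertex is reached, the first player can compute all its predecessors in $V_L$ from $x$ and the values of $Z$ found so far. The second player can do the same in $V_R$. A variable is announced by its owner. A threshold gate takes one comparison of the two partial sums, and a parity gate takes one bit from each player. Once $Z$ is evaluated, one of the players knows the output and announces it. This is a comparison protocol of depth at most $2t+3$. Now apply Lemma~\ref{lem:sources} and Theorem~\ref{thm:tree}.

(2) Use the tree whose cuts separate a prefix of the variables, or a single variable, from the rest. In the first case the entries of the matrix are signs of inner products in $\R^r$, so its VC dimension is at most $r$. In the second case the matrix has two rows. Apply Theorem~\ref{thm:vc}.

(3) Across any cut, the entries are $\sgn Q(s(x)+s'(y))$, where $s(x),s'(y)\in\R^k$ and $Q$ has degree $D$. Goldberg and Jerrum~\cite{GJ95} showed that a class defined by one polynomial inequality of degree $D$ in $k$ real parameters has VC dimension at most $2k\log(8eD)$. Apply Theorem~\ref{thm:vc}.

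(4) Each neuron applies the activation to an affine function of the input and of the earlier neurons. Across any cut, the output is determined by the weights between neurons and by a vector $s(x)+s'(y)\in\R^k$. It depends on them through a fixed first-order formula over the real field with exponentiation. This structure is o-minimal~\cite{Wil96}, and every definable family in an o-minimal structure has finite VC dimension~\cite{Las92}. The formula depends only on $k$ and the activation. Apply Theorem~\ref{thm:vc}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ldt}]
In a ReLU network, once we know which of the earlier neurons are active, the input to the next neuron is an affine function of $x$. So the sign of the network is computed by a linear decision tree of depth $k+1$. Across any cut, a halfspace query is a comparison. By Lemma~\ref{lem:sources} all the matrices are $(10k+10,10)$-simple, and Theorem~\ref{thm:allcuts} applies.
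\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ptf}]
Fixing all blocks but one leaves a halfspace. Halfspaces satisfy the conjecture with an absolute constant, by Theorem~\ref{thm:ldt} with $k=1$ or by~\cite{Shm26}. Apply Lemma~\ref{lem:glue}.
\end{proof}

\appendix

\section{Proof of Proposition~\ref{prop:indicator}}\label{app:indicator}

If $\delta=0$, then $g$ is constant and $\ent[g]=0$. Otherwise let $\eta(t)=t\log(1/t)$. We have $\widehat g(S)^2=4\delta\,\widehat{\phi_D}(S)^2$ for $S\ne\emptyset$, while $\widehat g(\emptyset)^2=(1-2\delta)^2$ and $\widehat{\phi_D}(\emptyset)^2=\delta$. Hence
\begin{align*}
\ent[g]&=\sum_S\eta\big(4\delta\,\widehat{\phi_D}(S)^2\big)-\eta(4\delta^2)+\eta\big((1-2\delta)^2\big)\\
&=4\delta\big(\ent[\phi_D]+\log(1/\delta)\big)-8\delta-4\delta\,\eta(2\delta)+\eta\big((1-2\delta)^2\big).
\end{align*}
For $0<\delta\le1$ we have $-2\le\eta(2\delta)\le0.6$. The inequality $\eta(t)\le(1-t)\log e$ gives $0\le\eta((1-2\delta)^2)\le6\delta$. So the last three terms sum to a number between $-11\delta$ and $6\delta$. \qed

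\section{Proof of Lemma~\ref{lem:compare}}\label{app:compare}

We maintain a rectangle together with a node of the protocol that all its inputs reach. We start from the whole input space and the root. A rectangle of measure zero is discarded, and a rectangle that reaches a leaf is kept and not divided again. Otherwise, let the current query be ``is $s(x)\ge s'(y)$?'', and perform the following round.

\medskip
\noindent\fbox{\parbox{0.96\textwidth}{
\begin{enumerate}
\item Let $\xi$ be a median of $s(x)$ under $\nu$ conditioned on the current rectangle.
\item The first player says whether $s(x)$ is below, equal to, or above $\xi$. The second player does the same for $s'(y)$.
\item If both say ``below'' or both say ``above'', stay at the current node. Otherwise the query is answered, and we move to the appropriate child.
\end{enumerate}
}}
\medskip

Each round divides a rectangle into at most nine, so $N$ rounds leave at most $9^N$ rectangles. Conditioned on a rectangle, $\nu$ is still a product distribution. The probability of staying at the current node is therefore
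\[
\Pr[s<\xi]\Pr[s'<\xi]+\Pr[s>\xi]\Pr[s'>\xi]\le\tfrac12 .
\]
This proves the claim for $D=1$. In general, let $Y$ be the number of queries answered in $N$ rounds, where each round after a leaf is reached counts as an answer. Then $\E[2^{-Y}]\le(3/4)^N$. An input that has not reached a leaf has $Y<D$, and by Markov's inequality this has probability at most $2^D(3/4)^N$. \qed

\end{document}
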